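\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\om}{\omega}
\newcommand{\bom}{\overline{\omega}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\nul}{null}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\vc}{vc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title{Local matrices see only the Seifert form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kashaev's matrix is a sum of fixed blocks, one at each crossing of a link diagram, and Liu proved that it computes the Levine-Tristram signature. We show that no choice of blocks, of any size, goes beyond the Seifert form: if the signature, nullity, determinant or Gauss sum of such a matrix is a knot invariant, then it depends only on the S-equivalence class. This follows from a gap theorem for arbitrary knot invariants. An invariant that is not determined by the Seifert form cannot be computed by algebraic gluing of tangles with substantially fewer than cubically many parameters in the number of endpoints, and recognizing the unknot takes exponentially many. We also classify the signatures of local matrices that respect the second Reidemeister move. Up to a factor of two, they are Kashaev's invariant with an operator as its parameter.
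\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The Levine-Tristram signature, the Alexander polynomial and the homology of cyclic branched covers of a knot can all be read off from a Seifert matrix. They can also be computed without a surface, from a matrix that is a sum of small blocks placed at the crossings of a diagram. The Goeritz matrix is a classical example \cite{gl}. Starting from the metaplectic invariants of Goldschmidt and Jones \cite{gj}, Kashaev found another \cite{kash}. He showed that its signature, corrected by the writhe, survives the Reidemeister moves, and conjectured that the result is twice the Levine-Tristram signature. After partial results of Cimasoni and Ferretti \cite{cf}, the conjecture was proved by Liu \cite{liu} and extended to colored links in \cite{cfl}.

Each of these formulas turned out to compute a classical invariant, and each identification needed its own argument. One might hope that larger or cleverer blocks would give something new, such as a Casson-Gordon invariant or $\tau$. This paper shows that they cannot. If the signature, nullity, determinant or Gauss sum of a local matrix is a knot invariant, then that invariant is determined by the Seifert form (theorem \ref{thm:main}). The blocks are arbitrary, and they are not assumed to satisfy the Yang-Baxter equation or any other local identity. In particular, every real-valued concordance homomorphism that arises as the signature of a local matrix is determined by the Levine-Tristram signature (corollary \ref{cor:conc}).

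The proof is a count. Cut a diagram along a circle that meets it in $4n$ points. After Gaussian elimination, the inside affects the answer only through $O(n^2)$ numbers. On the other hand, by a theorem of Naik and Stanford \cite{ns}, an invariant that is not determined by the Seifert form notices the Borromean rings tied into three bands. A tangle of $n$ bands has room for $\binom n3$ independent copies of these rings, and each copy can be inspected from the outside by pulling out the other bands. There is no way to store $\binom n3$ bits in $O(n^2)$ numbers so that polynomials of low degree can retrieve them. The lower bound (theorem \ref{thm:gap}) applies to every knot invariant, however it is defined, and it becomes exponential for invariants that detect the unknot (corollary \ref{cor:unknot}).

If the blocks do respect the second Reidemeister move, we obtain a formula: the signature is that of $A\otimes X+A^T\otimes X^T$, where $A$ is a Seifert matrix and $X$ is a fixed real matrix (theorem \ref{thm:formula}). We list the invariants that arise in this way. The list gives another proof of Liu's theorem, shows that the factor of two in it cannot be avoided with real matrices, and shows that Kashaev's example is universal (theorem \ref{thm:univ}).

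Several ingredients come from earlier work. The normal form for the quadratic form of a tangle is the pushforward of Bar-Natan and Liu \cite{bl}, and the use of bands in section \ref{sec:formula} was suggested by Liu's surface for a link and its reverse. The closest earlier rigidity result we know concerns linear solutions of the Yang-Baxter equation, whose modules on classical knots reduce to the Alexander module \cite{bf}; it assumes the local identities and does not treat signatures. Measuring an invariant by its table of values on glued halves is the method of connection matrices \cite{fls}. Prescribing sublinks by means of Brunnian commutators goes back to Debrunner \cite{deb}, and lemma \ref{lem:count} is the standard counting argument of Goldberg and Jerrum \cite{goj}.

\section{Review of the Seifert form and doubled moves}

Let $A$ be a Seifert matrix of an oriented link $L$. The \emph{Levine-Tristram signature} of $L$ is
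$$\sigma_L(\om)=\sign\big((1-\om)A+(1-\bom)A^T\big),\qquad \om\in S^1,$$
and the Alexander polynomial is $\Delta_L(t)=\det(tA-A^T)$, up to units. Two knots are \emph{S-equivalent} if their Seifert matrices are related by unimodular congruences and elementary enlargements and reductions. We say that a knot invariant is \emph{determined by the Seifert form} if it agrees on S-equivalent knots.

A \emph{string link} with $m$ strands consists of $m$ disjoint arcs in $D^2\times[0,1]$, the $i$th of which joins $(z_i,0)$ to $(z_i,1)$. Here $z_1,\dots,z_m$ are fixed points on a diameter. A string link with $m\ge2$ strands is \emph{Brunnian} if it becomes trivial whenever a strand is deleted. To form the \emph{double} $\gamma^{(2)}$ of a string link $\gamma$, thicken each strand to a band with framing zero, and keep the two long sides of each band, oriented in opposite directions.

\begin{defn}
A \emph{doubled Brunnian move on $m$ bands} replaces the double of the trivial string link, inside a ball, by the double of a Brunnian string link with $m$ strands.
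\end{defn}

Turning a band over along its whole length reverses the orientations of its sides. We may therefore assume that all bands are oriented in one fixed way.

The two sides of a delta move are $3$-braids that differ by the Borromean braid, which is Brunnian. Thus the \emph{doubled-delta move}, in which each of the three strands is replaced by an oppositely oriented pair, is a doubled Brunnian move on three bands.

\begin{thm}[Naik and Stanford \cite{ns}]\label{thm:ns}
Two knots are S-equivalent if and only if they are related by a sequence of doubled-delta moves.
\end{thm}

\section{Local matrices and Kashaev's invariant}

Regard an oriented link diagram $D$ in the plane as a graph whose vertices are the crossings. Each face has a winding number. The winding number of an edge is that of the face on its right. If a crossing is turned so that both strands point upward, the faces above and below it have the same winding number, which we call the winding number of the crossing.

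\begin{defn}
A \emph{local matrix} $Q$ over a field $\Bbbk$ consists of the following data.
\begin{enumerate}
\item For each $h\in\Z$, finite-dimensional vector spaces $W_h$, $U_h$, $Z_{+,h}$, $Z_{-,h}$ with chosen bases. These are assigned to the faces, edges, positive crossings and negative crossings of winding number $h$.
\item For each sign and each $h$, a bilinear form on the direct sum of the spaces assigned to such a crossing, its four edges and its four faces.
\end{enumerate}
For a diagram $D$, let $V_D$ be the direct sum of the spaces of all its faces, edges and crossings. The form $Q_D$ on $V_D$ is the sum over the crossings of the given forms.
\end{defn}

If a face or an edge occurs twice at a crossing, its variable is substituted twice. A \emph{correction} assigns to each crossing $v$ a number $\kappa_v$ that depends only on its sign and winding number. We write symmetric bilinear forms as quadratic forms.

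\begin{ex}\label{ex:kash}
Take $W_h=\R$ and let the other spaces be zero. At a crossing of sign $\epsilon$, let $a$ and $c$ be the variables of the faces above and below, and let $b$ and $d$ be those on the left and right. Kashaev's matrix, with parameter $x\in\R$, is given by
\begin{equation}\label{eq:kash}
\epsilon\Big[\big(b+d+x(a+c)\big)^2+(x^2-1)(a-c)^2\Big].
\end{equation}
Its correction is $\kappa_v=\epsilon$. The Goeritz matrix with the Gordon-Litherland correction is another example, with $W_h=\R$ for even $h$ and $W_h=0$ for odd $h$.
\end{ex}

\section{From local matrices to the Seifert form}

Our main result is the following.

\begin{thm}\label{thm:main}
Let $Q$ be a local matrix over $\Bbbk$, and let $F(D)$ be one of the following quantities:
\begin{enumerate}
\item $\sign(Q_D)-\sum_v\kappa_v$, where $\Bbbk=\R$, $Q$ is symmetric and $\kappa_v\in\R$;
\item $\nul(Q_D)-\sum_v\kappa_v$, where $\nul$ is the nullity and $\kappa_v\in\R$;
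\item $\det(Q_D)\prod_v\kappa_v$, where $\kappa_v\in\Bbbk$;
\item $\big(\prod_v\kappa_v\big)\sum_{y\in V_D}\psi(Q_D(y,y))$, where $\Bbbk$ is finite of odd order, $Q$ is symmetric, $\psi$ is an additive character and $\kappa_v\in\C$.
\end{enumerate}
Suppose that $F(D)$ depends only on the knot represented by $D$. Then this knot invariant is determined by the Seifert form.
\end{thm}

The proof has three steps. We attach a sequence $\vc_F(n)$ to every knot invariant $F$, and show that it is at least $\binom n3$ unless $F$ is determined by the Seifert form. We then bound $\vc_F(n)$ from above whenever $F$ can be computed by an algebraic gluing rule. Finally, we show that a local matrix has a gluing rule small enough to give $\vc_F(n)=O(n^2\log n)$.

Fix a ball in $S^3$ with $4n$ oriented points on its boundary, namely the endpoints of the double of a string link with $n$ strands. An \emph{inside tangle} $T$ is an oriented tangle in the ball with these endpoints. An \emph{outside tangle} $R$ is one in the complementary ball.

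\begin{defn}
Let $F$ be a knot invariant with values in any set. Define $\vc_F(n)$ to be the supremum of the numbers $N$ with the following property. There are a value $\xi$ and outside tangles $R_1,\dots,R_N$ such that, for every $J\subseteq\{1,\dots,N\}$, some inside tangle $T$ makes all the $T\cup R_j$ knots and satisfies
$$F(T\cup R_j)=\xi\iff j\in J.$$
\end{defn}

In other words, $\vc_F(n)$ is a Vapnik-Chervonenkis dimension of the table of values $F(T\cup R)$.

\begin{thm}\label{thm:gap}
If some doubled Brunnian move on $m$ bands changes the value of a knot invariant $F$, then $\vc_F(n)\ge\binom nm$ for all $n\ge m$. In particular, either $F$ is determined by the Seifert form, or $\vc_F(n)\ge\binom n3$ for all $n\geq 3$.
\end{thm}

\begin{proof}
Suppose that the move inserts $\gamma^{(2)}$ and takes $K$ to $K'$, with $F(K)\ne F(K')$. Let $R$ be the part of $K$ outside the ball of the move, and put $\xi=F(K')$.

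For an $m$-element subset $S\subseteq\{1,\dots,n\}$, let $\gamma_S$ be the string link with $n$ strands that has $\gamma$ in the positions $S$, with the other strands running straight in front of it. For a family $\cS$ of such subsets, let $\gamma_{\cS}$ be the product of the $\gamma_S$ with $S\in\cS$, taken in any order. Now delete from $\gamma_{\cS}$ all strands outside a given $m$-element set $S$. In each factor $\gamma_{S'}$ with $S'\ne S$, the copy of $\gamma$ loses a strand, so this factor becomes trivial. What remains is $\gamma$ if $S\in\cS$, and is trivial otherwise.

We next construct an outside tangle $R_S$ that performs this deletion. Identify the ball of the move with $D^2\times[0,1]$ so that its $m$ bands occupy the positions $S$. For each $j\notin S$, push a thin finger from a strand of $R$, through the outside, to the top of position $j$. Give it a half twist if the orientations require one. Continue it straight down through the ball until its tip emerges from the bottom. Let $R_S$ be the part of the resulting knot outside the ball.

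Let $\beta$ be any string link with $n$ strands. In $\beta^{(2)}\cup R_S$, the band in position $j\notin S$ is capped off at the bottom, so it can be pulled back along itself and out of the top of the ball. This undoes the finger. Hence $\beta^{(2)}\cup R_S$ is isotopic to $(\beta|_S)^{(2)}\cup R$, where $\beta|_S$ consists of the strands in $S$. It follows that
$$\gamma_{\cS}^{(2)}\cup R_S=\begin{cases}K'&\text{if }S\in\cS,\\ K&\text{if }S\notin\cS.\end{cases}$$
The $\binom nm$ tangles $R_S$ therefore have the required property. The last assertion follows from theorem \ref{thm:ns}.
\end{proof}

We turn to the upper bound.

\begin{defn}\label{def:rule}
A \emph{$(p,\delta)$-gluing rule} for $F$ on $4n$ points assigns to each inside tangle $T$ a point $z(T)\in\mathbb K^p$, for some field $\mathbb K$, with the following property. For every outside tangle $R$ and every value $\xi$, the statement $F(T\cup R)=\xi$ is equivalent, whenever $T\cup R$ is a knot, to a Boolean combination of conditions $P(z(T))=0$ on at most $\delta$ polynomials $P$ of degree at most $\delta$. If $\mathbb K=\R$, the conditions $P(z(T))>0$ are also allowed.
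\end{defn}

The polynomials and the Boolean combination may depend on $R$ and $\xi$ in any way, and the map $z$ is arbitrary.

\begin{lem}\label{lem:count}
If $F$ has a $(p,\delta)$-gluing rule on $4n$ points with $p,\delta\ge2$, then $\vc_F(n)\le Cp\log(p\delta)$ for a universal constant $C$.
\end{lem}

\begin{proof}
Consider $M$ polynomials of degree at most $\delta$ in $p$ variables. Over any field they have at most $\binom{M\delta+p}{p}$ patterns of vanishing \cite{rbg}. Over $\R$, Warren's theorem implies that they have at most $(8e\delta M/p)^p$ patterns of signs in $\{-,0,+\}$ when $M\ge p$ \cite{war,goj}. In either case, and for every $M\ge1$, the number of patterns is at most $(8e\delta M)^p$.

Given $\xi$ and $R_1,\dots,R_N$, the set of $j$ with $F(T\cup R_j)=\xi$ is determined by the pattern at $z(T)$ of at most $N\delta$ polynomials. If all subsets occur, then $2^N\le(8eN\delta^2)^p$, which gives $N=O(p\log(p\delta))$.
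\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
Draw inside and outside tangles in the two disks bounded by a circle in $\R^2\cup\{\infty\}$. Using second Reidemeister moves, choose a connected diagram for each tangle. Place $\infty$ in the outside face that meets one fixed arc of the circle. The winding numbers on each side are then independent of the other side, and those along the circle take just two values.

Since both diagrams are connected, the $4n$ arcs of the circle lie in distinct faces of $D=T\cup R$, and its $4n$ marked points lie on distinct edges. Let $B$ be the sum of the spaces of these faces and edges, and let $b=\dim B=O(n)$. Then
$$V_D=I_T\oplus B\oplus I_R,\qquad Q_D=Q_T+Q_R,$$
where $Q_T$ is a form on $I_T\oplus B$ that depends only on $T$, and similarly for $Q_R$. We may change the basis of $I_T$, or add vectors of $I_T$ to basis vectors of $B$, without affecting $Q_R$.

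\emph{Signature.} Use these operations to split off the nondegenerate part of $Q_T|_{I_T}$. The rest of $I_T$ pairs only with $B$, so after a change of basis all but at most $b$ of its basis vectors pair with nothing. Discard those, and add zero rows and columns if necessary. What is left is a symmetric matrix $M_T$ on $\R^b\oplus B$. Doing the same for $R$ gives
$$F(T\cup R)=s(T)+s(R)+\sign(M_T+M_R),$$
where $s(T),s(R)\in\R$ and the matrix $M_T+M_R$ has size $3b$. Let $z(T)$ consist of $s(T)$ and the entries of $M_T$. The characteristic polynomial of a real symmetric matrix has only real roots, so by Descartes' rule the signs of its coefficients determine the signature. Thus $F(T\cup R)=\xi$ is decided by the signs of $3b$ polynomials of degree at most $3b$, together with the $6b+1$ equations $s(T)=\xi-s(R)-j$ for $|j|\le3b$. This is a gluing rule with $p=O(n^2)$ and $\delta=O(n)$.

\emph{Determinant and nullity.} Perform the same operations on rows and columns separately. After splitting off an invertible block, we are left with $\nu$ rows and $\nu$ columns from $I_T$ that meet only $B$. If $\nu>b$, we can make $\nu-b$ of these rows and $\nu-b$ of these columns zero, and split them off. If $\nu<b$, we add an identity block. This again gives a matrix $M_T$ of size $2b$, and in cases (3) and (2) respectively
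$$F(T\cup R)=u(T)u(R)\det(M_T+M_R),\qquad F(T\cup R)=s(T)+s(R)+\nul(M_T+M_R).$$
In case (3), $F(T\cup R)=\xi$ is a single equation of degree $O(n)$ in $u(T)$ and the entries of $M_T$. In case (2), let $\mathbb K$ be obtained from $\Bbbk$ by adjoining infinitely many indeterminates, and encode the countably many possible values of $s(T)$ by distinct elements of $\mathbb K$. A matrix $M$ over $\Bbbk$ has rank at least $r$ exactly when $\det(YMY')\neq0$, where $Y$ and $Y'$ are matrices of indeterminates with $r$ rows and $r$ columns respectively. In both cases we get a gluing rule with $p=O(n^2)$ and $\delta=O(n)$.

\emph{Gauss sum.} The symmetric reduction gives $F(T\cup R)=u(T)u(R)G(M_T+M_R)$, where $u(T),u(R)\in\C$ and $G$ denotes the Gauss sum. Encode $M_T$ by $O(n^2)$ coordinates equal to $0$ or $1$. For fixed $R$, the number $G(M_T+M_R)$ is a multilinear polynomial in these coordinates, as is any function of them. This gives a gluing rule over $\C$ with $p$ and $\delta$ both $O(n^2)$.

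In all four cases lemma \ref{lem:count} gives $\vc_F(n)=O(n^2\log n)$. This is less than $\binom n3$ for large $n$, so theorem \ref{thm:gap} shows that $F$ is determined by the Seifert form.
\end{proof}

\begin{remark}
The proof uses only that the matrix and the correction split into two parts that share $O(n)$ variables. It is unchanged if faces and edges contribute terms of their own. It is also unchanged if the rule is modified at a marked edge and its two faces, as happens when rows and columns are deleted at a base point: put the marked edge in $R$.
\end{remark}

\section{From local matrices to Kashaev's invariant}\label{sec:formula}

In this section $Q$ is a real symmetric local matrix and $F(D)=\sign(Q_D)-\sum_v\kappa_v$. We find $F$ explicitly when $Q$ respects the second Reidemeister move in the following sense.

A \emph{piece} over a real vector space $B$ is a tuple $(V,Q,\pi,\kappa)$, where $Q$ is a quadratic form on a finite-dimensional space $V$, $\pi:V\to B$ is linear and $\kappa\in\R$. Two pieces over $B$ are glued by restricting $Q+Q'$ to $\{(v,v'):\pi v=\pi'v'\}$. The \emph{value} of the gluing is the signature of this form minus $\kappa+\kappa'$. Two pieces are \emph{interchangeable} if they give the same value whenever they are glued to the same third piece.

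A tangle diagram in a disk, with specified winding numbers, defines a piece: $B$ has one summand for each endpoint and each boundary arc, and $\pi$ records the variables there. Gluing tangles corresponds to gluing pieces. Interchangeable pieces remain interchangeable if the same thing is attached to both.

\begin{defn}
A local matrix, with its correction, \emph{respects the second Reidemeister move} if the two sides of that move are interchangeable for all orientations and winding numbers.
\end{defn}

\begin{thm}\label{thm:formula}
Suppose that $Q$ respects the second Reidemeister move and that $F$ is a link invariant. Then there is a real square matrix $X$ such that
$$F(L)=\sign\big(A\otimes X+A^T\otimes X^T\big)$$
for every oriented link $L$ and every Seifert matrix $A$ of $L$.
\end{thm}

To prove this we draw $L$ as the boundary of a disk with bands and attach a \emph{flux} to each band. Since a band with a free end can be retracted, the flux is conserved at band crossings, and each band crossing contributes a bilinear function of two fluxes. The sum of these contributions is the Seifert matrix tensored with $X$.

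We will use the identity
\begin{equation}\label{eq:perp}
\sign(Q)=\sign(Q|_I)+\sign(Q|_{I^\perp}),
\end{equation}
which holds for every subspace $I$ of a real quadratic space. To see it, split off a nondegenerate complement of the radical of $I$. This reduces it to the familiar case in which $Q$ vanishes on $I$. In that case we call the variables of $I$ \emph{multipliers}: they impose the linear conditions that define $I^\perp$.

\begin{lem}[compare \cite{bl}]\label{lem:normal}
Given a piece, let $I=\ker\pi$ and set
$$s=\sign(Q|_I)-\kappa,\qquad E=\pi(I^\perp),\qquad q(\pi v)=Q(v)\quad(v\in I^\perp).$$
Then the piece is interchangeable with $(E,q,\mathrm{inclusion},-s)$. Two pieces are interchangeable if and only if they have the same \emph{normal form} $(s,E,q)$.
\end{lem}

\begin{proof}
The form $q$ is well defined because $I\cap I^\perp$ is orthogonal to $I^\perp$. Applying \eqref{eq:perp} to the subspace $I$ of a gluing proves the first assertion. Conversely, gluing to the zero piece gives the value $s$. Gluing to a line with form $ty^2$, mapped by $y\mapsto yb$, gives $s+\operatorname{sgn}(q(b)+t)$ if $b\in E$, and $s$ otherwise. So the values determine $(s,E,q)$.
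\end{proof}

\begin{proof}[Proof of theorem \ref{thm:formula}]
Isotope a connected Seifert surface to a disk with $r$ thin flat bands, replacing twists by curls, with its positive side facing the viewer. Its boundary is a diagram of $L$ in which the \emph{outer} faces, those not covered by the surface, have winding number $0$. Orient the core of each band and close it up in the disk. In this basis, the Seifert matrix has entries
\begin{equation}\label{eq:seifert}
A_{ij}=\lk(i^-,j)=\text{the signed number of crossings of core $i$ over core $j$}.
\end{equation}

\emph{Fluxes.} Cut out a neighbourhood of the disk and of each band crossing. Consider a band end on the boundary of one of these neighbourhoods. Looking outward along it, we see outer variables $w_l,w_r\in W_0$ on the left and right, edge variables $u_l,u_r\in U_0$, and a variable $y\in W_1$ inside the band. Put
$$\mu=\big(\tfrac12(u_l+u_r),\,y\big)\in U_0\oplus W_1.$$
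We transform the piece at this end by introducing a boundary variable $p\in(U_0\oplus W_1)^*$, adding $p(\mu)$ to the form, and no longer recording $\mu$ as a boundary variable. The \emph{outward flux} at the end is
$$\phi=(w_l-w_r,\;u_l-u_r,\;p)\in\Phi=W_0\oplus U_0\oplus(U_0\oplus W_1)^*.$$
Two ends joined by a segment of band are to have the same outer variables and opposite outward fluxes. Their two new terms then add up to $p(\mu-\mu')$, and the multiplier $p$ restores the condition $\mu=\mu'$. By \eqref{eq:perp}, the transformed pieces still compute $F(L)$.

\emph{A band crossing.} Number the four ends counterclockwise, with $1$ and $3$ on the upper band. Let $(s,E,q)$ be the normal form of the transformed piece. Restricting the piece to the subspace $\phi_1=0$ leaves $\ker\pi$ unchanged, so the restriction has normal form $(s,E_1,q|_{E_1})$, where $E_1=E\cap\{\phi_1=0\}$.

This restriction is the transformed piece of the tangle obtained by capping off end $1$. Two second Reidemeister moves retract the capped band, leaving a straight band from $2$ to $4$ and a short cap at $3$. The form of that transformed tangle is $(p_2+p_4)(\mu)+p_3(\mu')$, with multipliers $\mu$ and $\mu'$. By lemma \ref{lem:normal},
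$$s=0,\qquad E_1=\{\phi_1=\phi_3=0,\ \phi_2+\phi_4=0\},\qquad q|_{E_1}=0.$$
In the same way, $E_2=E\cap\{\phi_2=0\}$ is equal to $\{\phi_2=\phi_4=0,\ \phi_1+\phi_3=0\}$, and $q|_{E_2}=0$.

The flux $\phi_1$ takes all values on $E_2$. So from any element of $E$ we can subtract an element of $E_2$ and land in $E_1$. Therefore
$$E=E_1+E_2=\{\phi_1+\phi_3=0,\ \phi_2+\phi_4=0\}.$$
Since $q$ vanishes on both summands, it is given by a bilinear pairing between $E_2/(E_1\cap E_2)\cong\Phi$ and $E_1/(E_1\cap E_2)\cong\Phi$. That is, $q=X_1(\phi_1,\phi_2)$ for a bilinear form $X_1$ on $\Phi$.

\emph{Assembly.} Replace every band crossing by its normal form. Each band $i$ now carries a single flux $\varphi_i=(\alpha_i,\eta_i,p_i)$, measured in the direction of its core. Reversing a core changes the sign of its flux and of its crossings with the other cores. Thus a band crossing of sign $\epsilon$, with $i$ over $j$, contributes $\epsilon X_1(\varphi_i,\varphi_j)$. By \eqref{eq:seifert}, the total contribution is $\sum A_{ij}X_1(\varphi_i,\varphi_j)$.

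The fluxes are arbitrary. Indeed, if $\chi_j$ is the winding number of the $j$th closed core, the outer variables are given by $w=w_0+\sum_j\alpha_j\chi_j$, and the variables on the edges of the disk by $u=u_0+\sum_j\eta_j\chi_j$, for free constants $w_0$ and $u_0$. The disk contributes $\sum_ip_i(\mu_i-\mu_i')$, where $\mu_i$ and $\mu_i'$ belong to the two ends of band $i$. Here $u_0$ and the variable inside the disk cancel. The coefficient of $p_i(\eta_j)$ is zero unless the ends of the bands $i$ and $j$ alternate around the disk. Up to an overall sign it is their intersection number $A_{ij}-A_{ji}$. So the disk contributes $\sum A_{ij}X_0(\varphi_i,\varphi_j)$, where $X_0(\varphi,\varphi')=\pm(p(\eta')-p'(\eta))$.

Hence $F(L)$ is the signature of the quadratic form $\sum A_{ij}X(\varphi_i,\varphi_j)$, with $X=X_0+X_1$.
\end{proof}

We now apply this to Kashaev's matrix, allowing its parameter to be an operator. Let $W$ be a real vector space with a nondegenerate symmetric bilinear form, written as a product, and let $x$ be a self-adjoint operator on $W$. Assign $W$ to every face, use the form \eqref{eq:kash}, and take $\kappa_v=\epsilon\sign(W)$. Denote the corrected signature by $F_{W,x}$.

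\begin{prop}\label{prop:kash}
This local matrix respects the second Reidemeister move, $F_{W,x}$ is a link invariant, and in theorem \ref{thm:formula} we may take
\begin{equation}\label{eq:X}
X\big((\alpha,p),(\alpha',p')\big)=\alpha\alpha'+(p-x\alpha)(p'+x\alpha')\qquad\text{on }W\oplus W.
\end{equation}
\end{prop}

\begin{proof}
For scalar $x$ the invariance is due to Kashaev \cite{kash}; we check it in general. In each move let $m$ be the variable of the small face.

A kink contributes $\epsilon(m+d+2xa)^2$, which is cancelled by its correction. The parallel second move has, up to sign, the form
$$2m(c-a)+2x(b+d)(c-a)+(2x^2-1)(c^2-a^2).$$
The multiplier $m$ imposes $a=c$, after which the form vanishes. The antiparallel second move has, up to sign, the form $(m+d+x(a+c))^2-(m+d'+x(a+c))^2$. Here $m$ imposes $d=d'$, and again the form vanishes. In both cases this is the normal form of the other side.

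It remains to check one third move \cite{pol}, and we take the one between positive $3$-braids. Let $P$ and $N$ be the two sums of three alternate boundary faces. Expanding \eqref{eq:kash} shows that, apart from a common form in the boundary variables, the two sides are
$$P^2+(4x^2-1)m^2+2m(2xP+N)\qquad\text{and}\qquad N^2+(4x^2-1)m'^2+2m'(2xN+P).$$
They are identified by $m'=m+(2x+1)^{-1}(P-N)$, and also by $m'=-m-(2x-1)^{-1}(P+N)$. The space $W$ is an orthogonal sum of two $x$-invariant subspaces, on each of which one of these substitutions is defined.

To compute $X$, let a band heading east cross over a band heading north. The four crossings are positive in the northwest and southeast, and negative in the other two corners. The central face is a multiplier, which imposes
$$\alpha=w_{NE}-w_{SE}=w_{NW}-w_{SW},\qquad\alpha'=w_{NW}-w_{NE}=w_{SW}-w_{SE}.$$
Let $Y=y_E-y_W$ and $Y'=y_N-y_S$ be the differences of the variables inside the bands. The sum of the four forms \eqref{eq:kash} is $2(\alpha\alpha'-x\alpha Y+x\alpha'Y'-YY')$. After identifying $W^*$ with $W$ and rescaling, the transformation adds $2(pY+p'Y')$. The result is twice
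$$\alpha\alpha'+(p-x\alpha)(p'+x\alpha')-(Y-p'-x\alpha')(Y'-p+x\alpha).$$
The last term is hyperbolic and splits off. There are no edge variables, so $X_0=0$.
\end{proof}

For $W=\R$ and $x=\cos\theta$ with $0<\theta<\pi$, put $\zeta=p+i\alpha\sin\theta$ and $\om=e^{2i\theta}$. Then \eqref{eq:X} is a positive multiple of $\operatorname{Re}((1-\om)\bar\zeta\zeta')$, so $F_{\R,x}(L)=2\sigma_L(\om)$. This is Liu's theorem \cite{liu}. The general case is as follows.

\begin{thm}\label{thm:univ}
Let $F$ satisfy the hypotheses of theorem \ref{thm:formula}.
\begin{enumerate}
\item There are a finite set $\Omega\subset S^1$ and integers $m_0$ and $m_\om$ such that
$$F(L)=m_0\,\sigma_L(-1)+2\sum_{\om\in\Omega}m_\om\,\sigma_L(\om)$$
for every link $L$ whose Alexander polynomial does not vanish on $\Omega$.
\item There are $W$ and $x$ such that $2F(L)=F_{W,x}(L)$ for every link $L$.
\end{enumerate}
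\end{thm}

\begin{proof}
For a complex matrix $X$, the signature of the Hermitian matrix $A\otimes X+A^T\otimes X^*$ is additive in $X$ and depends only on its ${}^*$congruence class. Let $\Gamma_k$ be the $k\times k$ matrix with entries $1$ on the antidiagonal, $i$ immediately below it, and $0$ elsewhere. By Horn and Sergeichuk \cite{hs}, $X$ is ${}^*$congruent to a direct sum, unique up to order, of nilpotent Jordan blocks, blocks $\left(\begin{smallmatrix}0&I\\ J&0\end{smallmatrix}\right)$ with $J$ a Jordan block of eigenvalue outside the unit circle, and blocks $\lambda\Gamma_k$ with $|\lambda|=1$. For the first two types the Hermitian matrix can be rearranged as $\left(\begin{smallmatrix}0&*\\ *&0\end{smallmatrix}\right)$, which has signature zero. So $F$ is a sum of invariants
$$\sigma^k_\lambda(L)=\sign\big(A\otimes\lambda\Gamma_k+A^T\otimes\overline{\lambda\Gamma_k}\big).$$
Clearly $\sigma^k_{-\lambda}=-\sigma^k_\lambda$. Changing the signs of alternate basis vectors turns $\overline{\Gamma_k}$ into $(-1)^{k+1}\Gamma_k$, so complex conjugation gives $\sigma^k_\lambda=(-1)^{k+1}\sigma^k_{\bar\lambda}$. In particular $\sigma^k_{\pm i}=0$ for odd $k$.

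(1) The matrix defining $\sigma_\lambda^k$ is block antitriangular, with $H=\lambda A+\bar\lambda A^T$ on the antidiagonal. Put $\om=-\lambda^2$. If $\Delta_L(\om)\ne0$, then $H$ is invertible, and we can shrink the other blocks to zero without changing the signature. Thus $\sigma^k_\lambda$ is $0$ for even $k$ and $\sign(H)$ for odd $k$. Since $1-\om=2\operatorname{Re}(\lambda)\lambda$, we have $\sign(H)=\pm\sigma_L(\om)$. Our $X$ is real, so by uniqueness the blocks $\lambda\Gamma_k$ and $\bar\lambda\Gamma_k$ occur equally often for odd $k$. Their contributions are equal, and they are different blocks unless $\om=-1$.

(2) We can take orthogonal sums of pairs $(W,x)$ and negate the form on $W$. So it suffices to realize $2\sigma^k_\lambda$ for $\lambda=-ie^{i\theta_0}$, where either $0<\theta_0<\pi$, or $\theta_0=0$ and $k$ is even.

Work in $\Lambda=\R[z]/(z^k)$, let $\ell$ be the coefficient of $z^{k-1}$, and put $\theta=\theta_0+\arctan z$. Take $W=\Lambda$ if $\theta_0\ne0$, and let $W$ be the even part of $\Lambda$ if $\theta_0=0$. In both cases $\ell(ab\sin\theta)$ is a nondegenerate form on $W$, and multiplication by $x=\cos\theta$ is self-adjoint. With $\zeta=p+i\alpha\sin\theta$, formula \eqref{eq:X} becomes
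$$X=\operatorname{Re}\,\ell\big(-ie^{i\theta}\,\bar\zeta\zeta'\big)=\operatorname{Re}\,\ell\big(\lambda(1+iz)(1+z^2)^{-1/2}\,\bar\zeta\zeta'\big).$$
The factor $(1+z^2)^{-1/2}$ is the square of a real unit and can be absorbed in $\zeta$ and $\zeta'$. In the basis $z^{k-1},\dots,z,1$, the sesquilinear form $\ell(\lambda(1+iz)\bar\zeta\zeta')$ has matrix $\lambda\Gamma_k$.

If $\theta_0\neq0$, then $\zeta$ ranges over all of $\C\otimes\Lambda$. A Hermitian form has twice the signature when it is regarded as a real form, so $F_{W,x}=2\sigma^k_\lambda$. If $\theta_0=0$, then $\zeta$ ranges over a real form of $\C\otimes\Lambda$. On it the imaginary part of $-ie^{i\theta}\bar\zeta\zeta'$ is even in $z$, and so is killed by $\ell$. Hence $X$ is ${}^*$congruent to $\lambda\Gamma_k$, and $F_{W,x}=\sigma^k_\lambda$. Two copies of $(W,x)$ finish the proof.
\end{proof}

\begin{remark}
The hypothesis on the second Reidemeister move cannot be dropped from this section. Put a variable on each edge, impose the linear Alexander relations with $t=2$ by multipliers at the crossings, and add the sum of the squares of the edge variables. The signature is then the dimension of the space of solutions. This is a knot invariant, equal to $1$ for the unknot and $2$ for the stevedore knot, although both have zero signature function and no Alexander roots on $S^1$. Theorem \ref{thm:main} applies to such examples, but we do not have a complete list of them.
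\end{remark}

\section{Concordance, the unknot and other consequences}

Theorem \ref{thm:main} rules out a local matrix formula for any invariant that separates two S-equivalent knots. This includes the Jones polynomial, the genus, the smooth slice genus and $\tau$. For concordance invariants we can say which information remains.

\begin{cor}\label{cor:conc}
Suppose that the corrected signature $F$ of a real symmetric local matrix is a homomorphism from the smooth knot concordance group to $\R$. If $\sigma_K$ and $\sigma_{K'}$ agree outside a finite set, then $F(K)=F(K')$.
\end{cor}

\begin{proof}
By Levine's classification \cite{lev}, the difference of $K$ and $K'$ has finite order in the algebraic concordance group. So some positive multiple of it has a metabolic Seifert matrix. Every metabolic Seifert matrix belongs to a slice knot \cite{lev}. By theorem \ref{thm:main}, $F$ vanishes on that multiple.
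\end{proof}

For many invariants the lower bound of theorem \ref{thm:gap} is far more than cubic.

\begin{cor}\label{cor:unknot}
Let $F$ be the genus, the smooth slice genus, the invariant $\tau$, or the invariant that records whether a knot is trivial. Then $\vc_F(n)\ge\binom{n}{\lfloor n/2\rfloor}$ for $n\ge6$. Consequently, any $(p,\delta)$-gluing rule for $F$ on $4n$ points satisfies $p\log(p\delta)\ge c\,2^n/\sqrt n$, where $c>0$ is a universal constant.
\end{cor}

\begin{proof}
Let $m=\lfloor n/2\rfloor\ge3$. Ng \cite{ng} showed that ribbon knots form a subgroup of index two in the group of knots modulo Vassiliev invariants of order less than $m$. So there is a ribbon knot $K_0$ such that $J=T_{2,3}\#T_{2,3}\#K_0$ has the same invariants of order less than $m$ as the unknot. By the Goussarov-Habiro theorem \cite{hab}, $J$ is related to the unknot by a sequence of $C_{m-1}$-moves. Each of these replaces a trivial string link by a Brunnian string link with $m$ strands, or does the reverse.

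Now take positive untwisted Whitehead doubles of the knots in this sequence, keeping the clasp away from each move. A Brunnian string link with at least three strands has zero linking numbers, so inserting it with framing zero keeps the double untwisted. Consecutive doubles therefore differ by a doubled Brunnian move on $m$ bands. The first double is the unknot. Since $\tau(J)=2>0$, the last has $\tau=1$ by Hedden's theorem \cite{hed}, and so it is not smoothly slice. Hence one of the moves changes $F$. Apply theorem \ref{thm:gap} and lemma \ref{lem:count}.
\end{proof}

Thus a calculus of tangles with polynomially many parameters and polynomial degree, in the sense of definition \ref{def:rule}, cannot recognize the unknot or compute $\tau$, whether or not it is linear. These bounds are in terms of the number of endpoints. They say nothing about running time in terms of the number of crossings.

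The same argument with two bands shows that the signature is, up to a logarithm, as simple as a knot invariant can be without reducing to the Arf invariant.

\begin{cor}
Let $F$ be a knot invariant. If $\vc_F(n)<\binom n2$ for some $n$, then $F$ is determined by the Arf invariant. For $F(K)=\sigma_K(\om)$ with $\om\ne1$,
$$\tbinom n2\le\vc_F(n)=O(n^2\log n).$$
\end{cor}

\begin{proof}
A pass move, which changes a crossing between two bands, is a doubled Brunnian move on two bands. Knots with the same Arf invariant are related by pass moves \cite{kauf}, so the first statement follows from theorem \ref{thm:gap}. The invariant $\sigma_K(\om)$ is additive and not identically zero, so it is not determined by the Arf invariant. Its upper bound comes from Kashaev's matrix and the proof of theorem \ref{thm:main}.
\end{proof}

\begin{remark}
A local matrix can contain more than its signature and determinant reveal. The invariant $\rho_1$ of Bar-Natan and van der Veen \cite{bv} is not determined by the Seifert form, and it is computed from the entries of the inverse of such a matrix. By theorem \ref{thm:gap}, it has $\vc(n)\ge\binom n3$. We do not know the smallest growth rate of $\vc_F(n)$ among invariants that are not determined by the Seifert form.
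\end{remark}

\end{document}
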